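\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newtheorem{note}[definition]{Note}

\begin{document}
\title{\bf Hemisystems, flags, and distance-regular\\ graphs of negative type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distance-regular graph with classical parameters $(D,b,\alpha,\beta)$ has negative type whenever $b<-1$. The classification of these graphs by Weng and Hiraki leaves undecided the family $b=-q$, $\alpha=(b-1)/2$, $\beta=-(1+b^D)/2$ with $q$ odd. We show that for $D\geq 3$, every graph in this family is induced on a hemisystem of the dual polar graph of $H(2D-1,q^2)$. We also show that in characteristic $p$ there is no such hemisystem when $2D>p+1$. Consequently a graph of negative type with $D\geq 4$ and $c_2>1$ is a dual polar graph or a Hermitian forms graph, provided that $b$ has a prime divisor less than $2D-1$. For each base $b$ this settles the classification in large diameter. It also completes the classification of the nonbipartite triangle-free distance-regular graphs with classical parameters and $D\geq 3$. The case $p\geq 2D-1$ remains open. A hemisystem can be viewed as an involution that acts on the four flags of the Hermitian forms graph in the same way as an alternating element.
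\end{abstract}

\section{Introduction}

We start from a classification theorem that has one undecided case. Let $\Gamma$ denote a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$. Assume that $\Gamma$ has negative type, meaning $b<-1$. Weng \cite{W99} proved that if $D\geq 4$, $a_1\neq 0$, $c_2>1$, then one of the following holds with $q=-b$:
\begin{enumerate}
\item[\rm (i)] $\Gamma$ is the dual polar graph of the Hermitian polar space $H(2D-1,q^2)$;
\item[\rm (ii)] $\Gamma$ is the Hermitian forms graph of diameter $D$ over $\mathbb F_{q^2}$;
\item[\rm (iii)] $q$ is a power of an odd prime, and
\begin{align}\label{eq:exc}
b=-q,\qquad \alpha=\frac{b-1}{2},\qquad \beta=-\frac{1+b^D}{2}.
\end{align}
\end{enumerate}
The parameters \eqref{eq:exc} with $q=3$ are also the last undecided case among the nonbipartite triangle-free graphs with classical parameters \cite{Hir,HPW,PW}. We call a distance-regular graph {\it exceptional} whenever it has the classical parameters \eqref{eq:exc}, with $D\geq 3$ and $q\geq 3$ an odd integer. No exceptional graph is known. Their existence is part of the problem of classifying the $Q$-polynomial distance-regular graphs; see \cite[Sections~5, 18]{DKT}.

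\medskip
\noindent There is a related problem in finite geometry. A hemisystem of the graph in (i) is a set of vertices that contains exactly half of each line. For $D=2$ the notion is due to Segre \cite{Seg}, and Cossidente and Penttila \cite{CP} found examples for every odd prime power $q$. Vanhove \cite{Van} showed that for $D\geq 3$ a hemisystem would induce an exceptional graph, and he raised the question of existence. Bamberg, Lansdown, and Lee \cite{BLL} excluded $q=3,5$ by computer, and conjectured that no example with $D=3$ exists. These computations do not exclude the corresponding exceptional graphs, since such a graph was not known to come from a hemisystem. To our knowledge, neither problem has been solved for infinitely many $q$ at any fixed $D\geq 3$.

\medskip
\noindent We obtain four main results.
\begin{itemize}
\item If $q$ is a power of an odd prime $p$ and $2D>p+1$, then there is no hemisystem (Theorem \ref{thm:nohemi}).
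\item Every exceptional graph is induced on a hemisystem (Theorem \ref{thm:embed}). Thus the problems of Weng and Vanhove are equivalent.
\item A graph of negative type with $D\geq 4$ and $c_2>1$ is as in (i) or (ii), provided that $b$ has a prime divisor less than $2D-1$ (Theorem \ref{thm:class}).
\item A triangle-free distance-regular graph with classical parameters and $D\geq 3$ is bipartite, a Hermitian forms graph over $\mathbb F_4$, or the Witt graph for $M_{23}$ (Theorem \ref{thm:tf}).
\end{itemize}
We do not eliminate case (iii) entirely. What remains is the existence of hemisystems in characteristic $p\geq 2D-1$.

\medskip
\noindent Our use of flags resembles Terwilliger's treatment of the alternating elements of $U^+_q$ \cite{Ter}. A tridiagonal pair has four flags $[0]$, $[D]$, $[0^*]$, $[D^*]$, and in \cite{Ter} a map is studied by recording which of these it stabilizes and which it raises. The alternating elements $W_{k+1}$ stabilize $[0^*]$, $[D^*]$ and raise $[0]$, $[D]$ \cite[Proposition~9.7]{Ter}. This applies to the Hermitian forms graph \cite[Section~11]{Ter}. We show that a hemisystem gives a diagonal involution that acts on the flags of this graph in the same way. We then prove a congruence for every diagonal integer matrix with this action, and the involution violates it. The congruence comes from a family of commuting maps that raise a chain of $p$-adic lattices. A stabilized flag is also the first step towards Theorem \ref{thm:embed}. We take our terminology for flags from \cite{Ter}; the alternating elements themselves do not appear in the proofs.

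\medskip
\noindent We draw on some other earlier ideas. Gauss sums and digit sums are used as in Ax \cite{Ax}, and our way of keeping track of carries is close to that of \cite{BS,CSX}. Bounds on the rank that depend only on the characteristic were found for ovoids by Blokhuis and Moorhouse \cite{BM}. The recovery of a polar space from convex subgraphs goes back to Cameron \cite{Cam} and Brouwer and Wilbrink \cite{BW}. Their results concern near polygons, and do not apply to exceptional graphs.

\medskip
\noindent The sections are arranged in the following way. Section 2 fixes notation. In Sections 3, 4 we describe the flags of the Hermitian forms graph, and the action of a hemisystem on them. In Section 5 we introduce the chain of lattices. In Section 6 we prove the congruence and exclude the hemisystems. In Sections 7, 8 we attach a polar space to an exceptional graph. Section 9 gives the classification results, and Section 10 lists some open problems.

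\section{Preliminaries}

For background on distance-regular graphs see \cite{BCN}. Let $\Gamma$ denote a distance-regular graph with vertex set $X$, distance function $\partial$, diameter $D$, valency $k$, and intersection numbers $a_i,b_i,c_i$. Let $\{A_i\}_{i=0}^D$ denote the distance matrices. They form a basis for the Bose--Mesner algebra, which is generated by $A=A_1$. Let $J$ denote the all-ones matrix, and let ${\bf 1}_R$ denote the characteristic vector of $R\subseteq X$.

The graph $\Gamma$ has {\it classical parameters} $(D,b,\alpha,\beta)$ whenever
\begin{align}\label{eq:classical}
c_i=[i]_b\bigl(1+\alpha[i-1]_b\bigr),\qquad
b_i=\bigl([D]_b-[i]_b\bigr)\bigl(\beta-\alpha[i]_b\bigr)
\end{align}
for all $i$, where $[i]_b=1+b+\cdots+b^{i-1}$.

A {\it flag} on a vector space $V$ is a chain of subspaces $F_0\subseteq\cdots\subseteq F_D=V$. Following \cite[Section~6]{Ter}, a linear map {\it stabilizes} the flag whenever it sends each $F_i$ into $F_i$, and {\it raises} the flag whenever it sends $F_i$ into $F_{i+1}$ for $i<D$.

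Throughout, $q\geq 3$ is an odd integer, and
\begin{align*}
Q=q^2,\qquad\qquad N_i=\frac{Q^i-1}{Q-1}\qquad (i\geq 0).
\end{align*}

\noindent In Sections 3--6 we assume that $D\geq 2$ and $q=p^n$ with $p$ prime, and we use the following notation. Let $\mathbb K=\mathbb F_Q$ and $\bar a=a^q$ for $a\in\mathbb K$. The conjugate transpose is denoted by $\dagger$. For a subfield $\mathbb L$ of $\mathbb K$, let ${\rm Tr}_{\mathbb L}$ denote the trace from $\mathbb L$ to $\mathbb F_p$.

Let $\mathbb E$ denote the field obtained from $\mathbb Q_p$ by adjoining the roots of unity of order dividing $Q-1$, together with a primitive $p^{\rm th}$ root of unity $\zeta$. Let $\mathcal O$ denote its ring of integers. The element $\pi=\zeta-1$ is a uniformizer. We normalize the valuation $\nu$ so that $\nu(\pi)=1$ and $\nu(p)=p-1$. Identify $\mathcal O/\pi\mathcal O$ with $\mathbb K$, and let $\tau:\mathbb K\to\mathcal O$ denote the Teichm\"uller map. Thus $\tau$ is multiplicative, $\tau(0)=0$, and $\tau(a)$ reduces to $a$. For $a\in\mathbb F_q$ define $\psi(a)=\zeta^{{\rm Tr}_{\mathbb F_q}(a)}$.

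\section{The Hermitian forms graph and its flags}

Let $\mathcal H$ denote the set of Hermitian $D\times D$ matrices over $\mathbb K$. The {\it Hermitian forms graph} has vertex set $\mathcal H$, with two matrices adjacent whenever their difference has rank one. Each $Y\in\mathcal H$ of rank one is equal to $vv^\dagger$ for exactly $q+1$ column vectors $v\in\mathbb K^D$.

Let $V$ denote the space of functions $\mathcal H\to\mathbb E$. For $f\in V$ let $\mu(f)$ denote the mean value of $f$. The characters
\begin{align*}
\chi_Y(M)=\psi({\rm tr}(MY))\qquad\qquad (Y\in\mathcal H)
\end{align*}
form a basis for $V$, and we write $f=\sum_Y\hat f(Y)\chi_Y$. For $0\leq i\leq D$ let $V_i$ denote the span of the $\chi_Y$ with $Y$ of rank $i$. Let $V^*_i$ consist of the functions supported on the matrices of rank $i$. These are the eigenspaces of the adjacency matrix, and of the dual adjacency matrix at $0$, respectively \cite[Section~9.5C]{BCN}. As in \cite[Section~4]{Ter} we get four flags:
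\begin{center}
\begin{tabular}{c|c}
flag & component $i$\\ \hline\hline
$[0]$ & $V_0+\cdots+V_i$\\
$[D]$ & $V_D+\cdots+V_{D-i}$\\
$[0^*]$ & $V^*_0+\cdots+V^*_i$\\
$[D^*]$ & $V^*_D+\cdots+V^*_{D-i}$
\end{tabular}
\end{center}
Multiplication by any $f\in V$ stabilizes $[0^*]$ and $[D^*]$.

\begin{definition}\rm A function $f\in V$ is called {\it raising} whenever multiplication by $f$ raises $[0]$ and $[D]$.
\end{definition}

\begin{lemma}\label{lem:raising} A function $f\in V$ is raising if and only if $f\in V_0+V_1$.
\end{lemma}
\begin{proof} If $f$ is raising then $f=f\chi_0\in V_0+V_1$. The converse holds because $\chi_Y\chi_{Y'}=\chi_{Y+Y'}$, and adding a matrix of rank at most one changes the rank by at most one.
\end{proof}

\noindent For $M\in\mathcal H$ define $\varepsilon_M:\mathbb K^D\to\mathcal O$ by $\varepsilon_M(v)=\psi(v^\dagger Mv)$. For functions $G,G':\mathbb K^D\to\mathbb E$ write $\langle G,G'\rangle=\sum_v G(v)G'(v)$.

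\begin{lemma}\label{lem:G} Let $f$ be raising. There exist functions $G,G':\mathbb K^D\to\mathbb E$ such that:
\begin{enumerate}
\item[\rm (i)] $G(cv)=G(v)$ and $G'(cv)=G'(v)$ whenever $c^{q+1}=1$;
\item[\rm (ii)] $\langle G,\varepsilon_M\rangle=f(M)$ and $\langle G',\varepsilon_M\rangle=f(-M)$ for $M\in\mathcal H$;
\item[\rm (iii)] $(q+1)\langle G,G'\rangle=\mu(f^2)+q\mu(f)^2$.
\end{enumerate}
\end{lemma}
\begin{proof} Define $G(0)=G'(0)=\hat f(0)=\mu(f)$, and for $v\neq 0$ define
\begin{align*}
G(v)=\frac{\hat f(vv^\dagger)}{q+1},\qquad\qquad G'(v)=\frac{\hat f(-vv^\dagger)}{q+1}.
\end{align*}
Then (i) is clear, and (ii) follows from Lemma \ref{lem:raising}. By the orthogonality of characters,
\begin{align*}
\mu(f^2)=\sum_Y\hat f(Y)\hat f(-Y)=\mu(f)^2+(q+1)\sum_{v\neq 0}G(v)G'(v).
\end{align*}
Add $q\mu(f)^2$ to each side to get (iii).
\end{proof}

\section{Hemisystems}

Endow $\mathbb K^D\oplus\mathbb K^D$ with the form $((u,v),(u',v'))\mapsto u^\dagger v'-v^\dagger u'$. This is a scalar multiple of a nondegenerate Hermitian form, and its totally isotropic subspaces make up the polar space $H(2D-1,q^2)$. Let $\Pi=\Pi(D,q)$ denote the dual polar graph. Its vertices are the totally isotropic subspaces of dimension $D$, adjacent whenever they meet in dimension $D-1$. A {\it line} of $\Pi$ consists of the $q+1$ vertices that contain a given totally isotropic subspace of dimension $D-1$.

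We recall some facts from \cite[Section~9.4]{BCN}. The graph $\Pi$ is distance-regular with diameter $D$ and $\prod_{i=1}^D(q^{2i-1}+1)$ vertices. Given a vertex $x$, each line has a unique vertex nearest to $x$. Let $\infty$ denote the vertex $0\oplus\mathbb K^D$. The vertices at distance $D$ from $\infty$ are the subspaces $\{(u,Mu)\mid u\in\mathbb K^D\}$ with $M\in\mathcal H$. We identify this subspace with $M$.

\begin{definition}\rm A {\it hemisystem} of $\Pi$ is a set of vertices that meets each line in exactly $(q+1)/2$ vertices.
\end{definition}

\begin{proposition}\label{prop:restrict} Let $g$ denote a rational-valued function on the vertices of $\Pi$ that has sum zero on each line. Let $f$ denote its restriction to $\mathcal H$. Then $f$ is raising, and $\mu(f)=(-q)^{-D}g(\infty)$.
\end{proposition}
\begin{proof} Pick $M\in\mathcal H$ and $0\neq w\in\mathbb K^D$. The line determined by $\{(u,Mu)\mid w^\dagger u=0\}$ consists of the vertices $M+tww^\dagger$ $(t\in\mathbb F_q)$, together with
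\begin{align*}
z=\{(u,Mu+cw)\mid w^\dagger u=0,\ c\in\mathbb K\}.
\end{align*}
Therefore
\begin{align*}
-g(z)=\sum_{t\in\mathbb F_q}f(M+tww^\dagger)=q\sum_{Y:\,w^\dagger Yw=0}\hat f(Y)\chi_Y(M).
\end{align*}
For $y\in\mathbb K^D$ the vertex $z$ is unchanged if we add $wy^\dagger+yw^\dagger$ to $M$. So if $\hat f(Y)\neq 0$ and $w^\dagger Yw=0$, then $\chi_Y(wy^\dagger+yw^\dagger)=1$ for all $y$. This means ${\rm Tr}_{\mathbb K}(y^\dagger Yw)=0$ for all $y$, so $Yw=0$. A Hermitian form of rank at least two over $\mathbb K$ has an isotropic vector outside its radical. Hence $f\in V_0+V_1$, and $f$ is raising by Lemma \ref{lem:raising}.

Let $\mu_i$ denote the mean of $g$ over the vertices at distance $i$ from $\infty$. For $i<D$ consider the lines whose nearest vertex to $\infty$ is at distance $i$. Each has one vertex at distance $i$ and $q$ vertices at distance $i+1$. By distance-regularity, these lines cover the vertices at distance $i$ equally often, and likewise the vertices at distance $i+1$. Summing $g$ over these lines we get $\mu_i+q\mu_{i+1}=0$. Thus $\mu(f)=\mu_D=(-q)^{-D}g(\infty)$.
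\end{proof}

\section{A chain of lattices}

Let $\mathcal N$ denote the $\mathcal O$-span of $\{\varepsilon_M\}_{M\in\mathcal H}$. Since $\varepsilon_0=1$ and $\varepsilon_M\varepsilon_{M'}=\varepsilon_{M+M'}$, it is a ring under pointwise multiplication. Define $\mathcal N_w=\pi^{-w}\mathcal N$ for $w\geq 0$, so that
\begin{align*}
\mathcal N_0\subseteq\mathcal N_1\subseteq\mathcal N_2\subseteq\cdots
\end{align*}
In this section we locate some monomials in this chain.

For $1\leq i\leq D$ and $e\in\mathbb Z/2n\mathbb Z$ define a function $x_{i,e}$ on $\mathbb K^D$ by $x_{i,e}(v)=\tau(v_i)^{p^e}$. We call $x_{i,e}$ a {\it letter at position $e$}. Note that
\begin{align}\label{eq:split}
x_{i,e}=x_{i,e-1}^p.
\end{align}

\begin{lemma}\label{lem:pair} For all $i,j,e$ and all $w\geq 0$, multiplication by $x_{i,e}x_{j,e+n}$ sends $\mathcal N_w$ into $\mathcal N_{w+1}$.
\end{lemma}
\begin{proof} It suffices to show that $x_{i,e}x_{j,e+n}\in\mathcal N_1$. Let $\mathbb L=\mathbb K$ if $i\neq j$, and $\mathbb L=\mathbb F_q$ if $i=j$. For $c\in\mathbb L$ the function $v\mapsto\zeta^{{\rm Tr}_{\mathbb L}(cv_i\bar v_j)}$ is equal to $\varepsilon_M$, where $M_{ji}=c$, $M_{ij}=\bar c$, and all other entries of $M$ are zero. Since $|\mathbb L|>2$, the character $\tau^{-p^e}$ of $\mathbb L^\times$ is nontrivial. Therefore
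\begin{align*}
\sum_{c\in\mathbb L^\times}\tau(c)^{-p^e}\zeta^{{\rm Tr}_{\mathbb L}(cv_i\bar v_j)}=\mathfrak g\,\tau(v_i\bar v_j)^{p^e}=\mathfrak g\,x_{i,e}(v)x_{j,e+n}(v),
\end{align*}
where $\mathfrak g=\sum_{c\in\mathbb L^\times}\tau(c)^{-p^e}(\zeta^{{\rm Tr}_{\mathbb L}(c)}-1)$. So $\mathfrak g\,x_{i,e}x_{j,e+n}\in\mathcal N$. We have $\mathfrak g/\pi\in\mathcal O$, and modulo $\pi$,
\begin{align*}
\mathfrak g/\pi\equiv\sum_{c\in\mathbb L^\times}c^{-p^e}\,{\rm Tr}_{\mathbb L}(c)=\sum_{h=0}^{[\mathbb L:\mathbb F_p]-1}\ \sum_{c\in\mathbb L^\times}c^{p^h-p^e}=-1.
\end{align*}
Thus $\nu(\mathfrak g)=1$, as required. (This is the simplest case of Stickelberger's theorem.)
\end{proof}

\noindent For an integer $r\geq 0$ let $\sigma(r)$ denote the sum of its digits in base $p$. For $\gamma\in\{0,1,\ldots,Q-1\}^D$ define
\begin{align*}
x^\gamma(v)=\prod_{i=1}^D\tau(v_i)^{\gamma_i},\qquad\qquad \sigma(\gamma)=\sum_{i=1}^D\sigma(\gamma_i),
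\end{align*}
with the convention $0^0=1$. We call $\gamma$ {\it admissible} whenever $q+1$ divides $\sum_i\gamma_i$.

For the rest of this section fix an admissible $\gamma$. For $0\leq e<2n$ let $\lambda_e$ denote the sum over $i$ of the coefficient of $p^e$ in the base $p$ expansion of $\gamma_i$. Read the subscript $e$ modulo $2n$. Then $x^\gamma$ is a product of $\sigma(\gamma)$ letters, of which $\lambda_e$ are at position $e$. Note that $0\leq\lambda_e\leq D(p-1)$. Define
\begin{align}\label{eq:ell}
\ell_e=\frac{1}{q+1}\sum_{j=0}^{n-1}p^j(\lambda_{e+n+j}-\lambda_{e+j})\qquad\quad (e\in\mathbb Z/2n\mathbb Z).
\end{align}

\begin{lemma}\label{lem:ell} The following hold.
\begin{enumerate}
\item[\rm (i)] $\ell_{e+n}=-\ell_e$ and $p\ell_{e+1}-\ell_e=\lambda_e-\lambda_{e+n}$ for all $e$.
\item[\rm (ii)] Each $\ell_e$ is an integer, and $|\ell_e|\leq D-1$.
\item[\rm (iii)] If $2D>p+1$ then $\sum_{e=0}^{n-1}|\ell_e|\leq n(D-1)-1$.
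\end{enumerate}
\end{lemma}
\begin{proof} (i) The first equation is clear. By telescoping,
\begin{align*}
(q+1)(p\ell_{e+1}-\ell_e)=q(\lambda_e-\lambda_{e+n})-(\lambda_{e+n}-\lambda_e).
\end{align*}
(ii) We have $\sum_i\gamma_i=\sum_{j=0}^{n-1}p^j(\lambda_j+q\lambda_{j+n})$. Reducing modulo $q+1$ we find that $\ell_0$ is an integer. By (i), so are $\ell_{-1},\ell_{-2},\ldots$ By \eqref{eq:ell}, $|\ell_e|\leq D(q-1)/(q+1)<D$.

\noindent (iii) Suppose not. Then $|\ell_e|=D-1$ for all $e$. Since $\ell_n=-\ell_0$, there exists $e$ with $\ell_{e+1}=-\ell_e$. By (i),
\begin{align*}
(p+1)(D-1)=|\lambda_e-\lambda_{e+n}|\leq D(p-1).
\end{align*}
This gives $2D\leq p+1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:mono} Assume that $2D>p+1$. Then $x^\gamma\in\mathcal N_w$ for an integer $w$ such that
\begin{align*}
2w\leq\sigma(\gamma)+(p-1)\bigl(n(D-1)-1\bigr).
\end{align*}
\end{proposition}
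\begin{proof} Define $u_e=\max(-\ell_e,0)$. By Lemma \ref{lem:ell}(i),
\begin{align}\label{eq:u}
u_{e+n}-u_e=\ell_e,\qquad\qquad u_e\leq\lambda_e+pu_{e+1}.
\end{align}
Indeed, if $u_e>0$ then $u_e=\lambda_e-\lambda_{e+n}-p\ell_{e+1}$. Pick $h$ with $u_h=0$. For $e=h-1,h-2,\ldots,h-2n+1$ in turn, use \eqref{eq:split} to replace $u_e$ letters at position $e$ by $pu_e$ letters at position $e-1$. When position $e$ is reached it holds $\lambda_e+pu_{e+1}$ letters, so the step is possible by \eqref{eq:u}.

We end with an expression for $x^\gamma$ that has $\lambda'_e=\lambda_e-u_e+pu_{e+1}$ letters at position $e$. By \eqref{eq:u} and Lemma \ref{lem:ell}(i),
\begin{align*}
\lambda'_e-\lambda'_{e+n}=\lambda_e-\lambda_{e+n}+\ell_e-p\ell_{e+1}=0.
\end{align*}
So the letters can be grouped into pairs $x_{i,e}x_{j,e+n}$. The number $w$ of pairs satisfies
\begin{align*}
2w=\sigma(\gamma)+(p-1)\sum_{e=0}^{2n-1}u_e=\sigma(\gamma)+(p-1)\sum_{e=0}^{n-1}|\ell_e|.
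\end{align*}
Now apply Lemma \ref{lem:pair} and Lemma \ref{lem:ell}(iii).
\end{proof}

\section{A congruence for raising functions}

\begin{lemma}\label{lem:parseval} There exist scalars $C_{\gamma,\gamma'}\in\mathcal O$ such that for all functions $G,G'$ from $\mathbb K^D$ to $\mathbb E$,
\begin{align}\label{eq:parseval}
\langle G,G'\rangle=\sum_{\gamma,\gamma'}C_{\gamma,\gamma'}\langle G,x^\gamma\rangle\langle G',x^{\gamma'}\rangle,
\end{align}
and $\nu(C_{\gamma,\gamma'})\geq\frac12\bigl(\sigma(\gamma)+\sigma(\gamma')\bigr)-nD(p-1)$.
\end{lemma}
\begin{proof} For $a,a'\in\mathbb K$ the Kronecker delta satisfies
\begin{align*}
\delta_{a,a'}={}&1-\tau(a)^{Q-1}-\tau(a')^{Q-1}+\frac{Q}{Q-1}\,\tau(a)^{Q-1}\tau(a')^{Q-1}\\
&+\frac{1}{Q-1}\sum_{r=1}^{Q-2}\tau(a)^r\tau(a')^{Q-1-r}.
\end{align*}
This is immediate if $aa'=0$, and otherwise it is the orthogonality relation for $\mathbb K^\times$. We claim that the coefficient of $\tau(a)^r\tau(a')^{r'}$ has valuation at least $\frac12(\sigma(r)+\sigma(r'))-n(p-1)$. For $r=r'=0$ this bound is negative. For $r+r'=Q-1$ it is zero. For $r=r'=Q-1$ it is $n(p-1)$, while $\nu(Q)=2n(p-1)$. The claim is proved. Take the product over the $D$ coordinates to expand $\delta_{v,v'}$, multiply by $G(v)G'(v')$, and sum over $v,v'$.
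\end{proof}

\begin{proposition}\label{prop:cong} Assume that $2D>p+1$. Let $f:\mathcal H\to\mathbb Z$ be raising. Then
\begin{align}\label{eq:cong}
q^{2D-1}\mu(f^2)+q^{2D}\mu(f)^2\in p\mathbb Z.
\end{align}
\end{proposition}
\begin{proof} Take $G,G'$ from Lemma \ref{lem:G}. By part (ii) of that lemma, $\langle G,\mathcal N\rangle\subseteq\mathcal O$. By part (i), $\langle G,x^\gamma\rangle=0$ unless $\gamma$ is admissible. So by Proposition \ref{prop:mono}, for every $\gamma$,
\begin{align*}
\nu\bigl(\langle G,x^\gamma\rangle\bigr)\geq-\frac{\sigma(\gamma)}{2}-\frac{p-1}{2}\bigl(n(D-1)-1\bigr).
\end{align*}
The same holds for $G'$. Hence each term in \eqref{eq:parseval} has valuation at least
\begin{align*}
-nD(p-1)-(p-1)\bigl(n(D-1)-1\bigr)=\nu\bigl(pq^{1-2D}\bigr).
\end{align*}
By Lemma \ref{lem:G}(iii), the number in \eqref{eq:cong} lies in $p\mathcal O$. It is rational and its denominator is a power of $p$, so it lies in $p\mathbb Z$.
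\end{proof}

\noindent Here is the first of our main results.

\begin{theorem}\label{thm:nohemi} Let $q$ denote a power of an odd prime $p$. If $2D>p+1$ then $\Pi(D,q)$ has no hemisystem.
\end{theorem}
\begin{proof} Suppose there is a hemisystem. Let $g$ take the value $1$ on it and $-1$ elsewhere. By Proposition \ref{prop:restrict} the restriction $f$ of $g$ to $\mathcal H$ is raising, with $\mu(f)^2=q^{-2D}$. Also $f^2=1$. Now \eqref{eq:cong} states that $p$ divides $q^{2D-1}+1$, which is false.
\end{proof}

\begin{note}\rm Segre's hemisystem \cite{Seg} has $D=2$ and $q=3$. So for $p=3$ the bound in Theorem \ref{thm:nohemi} is sharp.
\end{note}

\section{The flats of an exceptional graph}

In Sections 7, 8 we fix an exceptional graph $\Gamma$, with the parameters \eqref{eq:exc}. We no longer assume that $q$ is a prime power. Abbreviate $s=(q-1)/2$. By \eqref{eq:classical},
\begin{align}\label{eq:bc}
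c_i=\frac{(b^i-1)(b^{i-1}+1)}{2(b-1)},\qquad b_i=\frac{b^{2i}-b^{2D}}{2(b-1)}=s(N_D-N_i).
\end{align}
In particular $a_i+c_i=sN_i$ and $c_2=2s^2>1$. For $i\geq 1$ define
\begin{align*}
\omega_i=\tfrac12(q+1)(q^3+1)\cdots(q^{2i-1}+1).
\end{align*}

\begin{lemma}\label{lem:size} A distance-regular graph with diameter $D\geq 1$ and intersection numbers \eqref{eq:bc} has $\omega_D$ vertices.
\end{lemma}
\begin{proof} The number of vertices at distance $i$ from a given vertex is
\begin{align*}
\frac{b_0\cdots b_{i-1}}{c_1\cdots c_i}=\genfrac{[}{]}{0pt}{}{D}{i}_Q Q^{i(i-1)/2}\,\frac{q^i+(-1)^i}{2}.
\end{align*}
By the Gaussian binomial theorem, the sum over $i$ is the average of $\prod_{j=0}^{D-1}(1+qQ^j)$ and $\prod_{j=0}^{D-1}(1-Q^j)=0$.
\end{proof}

\begin{definition}\label{def:flat}\rm A nonempty set $\Delta\subseteq X$ is called a {\it flat} whenever for all $x,y\in\Delta$ it contains each vertex $z$ with
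\begin{align*}
\partial(x,z)+\partial(z,y)\leq\partial(x,y)+1.
\end{align*}
An {\it $i$-flat} is a flat of diameter $i$.
\end{definition}

\noindent In the literature flats are called weak-geodetically closed, or strongly closed. A nonempty intersection of flats is a flat. The next result holds for graphs of negative type with $D\geq 3$ and $c_2>1$. It is due to Weng for $a_1\neq 0$ and to Hiraki for $a_1=0$; for us these are the cases $q\geq 5$ and $q=3$.

\begin{proposition}\label{prop:bounded} {\rm (See \cite{W97,W98} and \cite{Hir}.)} Any two vertices $x,y$ of $\Gamma$ are contained in a flat $\Delta(x,y)$ of diameter $\partial(x,y)$.
\end{proposition}

\noindent The next two lemmas are in the spirit of \cite{W97}. We include proofs that cover $D=3$ and $q=3$.

\begin{lemma}\label{lem:flats} Let $\Delta$ denote an $i$-flat with $i\geq 1$.
\begin{enumerate}
\item[\rm (i)] The graph induced on $\Delta$ is distance-regular, and its intersection numbers are given by \eqref{eq:bc} with diameter $i$ in place of $D$. It has valency $sN_i$ and $\omega_i$ vertices.
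\item[\rm (ii)] $\Delta$ contains no other $i$-flat, and $\Delta(x,y)\subseteq\Delta$ for $x,y\in\Delta$.
\item[\rm (iii)] If $z\notin\Delta$ is adjacent to $x\in\Delta$, then $\partial(z,y)=1+\partial(x,y)$ for all $y\in\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof} (i) The graph $\Delta$ is connected, and its distances agree with those of $\Gamma$. For adjacent $x,y\in\Delta$ let $S_{xy}$ denote the set of neighbors of $x$ in $\Delta$ at distance 2 from $y$. The valency of $x$ in $\Delta$ is $|S_{xy}|+a_1+1$. Pick $z\in S_{xy}$, and let $w\neq x$ be adjacent to $y$ and $z$. Then $w\in\Delta$. Also $w$ is not adjacent to $x$, since otherwise $y,z$ would lie in the clique $\Delta(x,w)$. So $z$ has exactly $c_2-1>0$ neighbors in $S_{yx}$. By symmetry and counting edges, $|S_{xy}|=|S_{yx}|$. Thus $\Delta$ is regular.

By Definition \ref{def:flat}, $\Delta$ inherits $c_j$ and $a_j$ from $\Gamma$ for $j\leq i$. Considering two vertices at distance $i$, we see that the valency is $a_i+c_i=sN_i$. The assertions follow, in view of Lemma \ref{lem:size}.

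\noindent (ii) All $i$-flats have the same size, and this gives the first assertion. The flat $\Delta\cap\Delta(x,y)$ has the same diameter as $\Delta(x,y)$, so the two are equal.

\noindent (iii) Otherwise $\partial(z,y)\leq\partial(x,y)$, which forces $z\in\Delta$.
\end{proof}

\begin{lemma}\label{lem:proj} For $x\in X$ the flats that contain $x$ form the subspace lattice of a projective space of order $Q$ and dimension $D-1$. The $i$-flats correspond to the subspaces of dimension $i-1$.
\end{lemma}
\begin{proof} In this proof all flats contain $x$. Take the 1-flats as points and the 2-flats as lines. By Lemma \ref{lem:flats}(i) an $i$-flat contains $N_i$ points. Two flats with the same points have the same diameter as their intersection, so they are equal.

Let $\Delta$ denote an $i$-flat with $i\geq 1$, and let $z\notin\Delta$ be adjacent to $x$. Pick $y\in\Delta$ with $\partial(x,y)=i$. By Lemma \ref{lem:flats}(ii),(iii) the flat $\Delta(z,y)$ is the unique $(i+1)$-flat that contains $\Delta$ and $z$. So two points are on a unique line, and any $i$ points lie in a flat of diameter at most $i$. A 3-flat is a $2$-$(Q^2+Q+1,Q+1,1)$ design, hence a projective plane. Therefore the Veblen--Young axiom holds, and we have a projective space of order $Q$. An $i$-flat is a subspace with $N_i$ points, so it has dimension $i-1$. Conversely a subspace of dimension $i-1$ is spanned by $i$ points, so it is an $i$-flat.
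\end{proof}

\noindent By a {\it max} we mean a $(D-1)$-flat. Let $\mathcal P_x$ denote the set of maxes that contain $x$. By Lemma \ref{lem:proj} and duality, $\mathcal P_x$ is a projective space of order $Q$ and dimension $D-1$. Each of its subspaces consists of the maxes that contain a given flat through $x$. An $i$-flat is contained in exactly $N_{D-i}$ maxes. If two distinct maxes meet, then their intersection is a $(D-2)$-flat.

\section{The polar space of an exceptional graph}

We will show that the maxes are the points of a polar space. First we display a flag that is stabilized by $A$. Define
\begin{align*}
K_j=\sum_{i=0}^D b^{-ij}A_i\qquad\qquad (j=0,1,2).
\end{align*}

\begin{lemma}\label{lem:flag} For $j=0,1,2$ the matrix $AK_j$ is a linear combination of $K_0,\ldots,K_j$.
\end{lemma}
\begin{proof} The coefficient of $A_i$ in $AK_j$ is $b^{-ij}\bigl(k+(1-b^{-j})(b^jc_i-b_i)\bigr)$. By \eqref{eq:bc},
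\begin{align*}
2(b-1)(b^jc_i-b_i)=(b^{2D}-b^j)+(b^j-b^{j-1})b^i+(b^{j-1}-1)b^{2i}.
\end{align*}
It remains to note that $1-b^{-j}$ vanishes for $j=0$, and $b^{j-1}-1$ vanishes for $j=1$.
\end{proof}

\begin{proposition}\label{prop:count} Let $R$ denote a max, and let $y\in X\setminus R$. Then exactly $N_{D-1}$ members of $\mathcal P_y$ meet $R$.
\end{proposition}
\begin{proof} Let $t(y)$ denote the number in question. By Lemma \ref{lem:flag} the span of $K_0,K_1,K_2$ is a 3-dimensional ideal of the Bose--Mesner algebra, and it contains $K_0=J$. So it is spanned by three primitive idempotents $E_0=|X|^{-1}J$, $E'$, $E''$. Summing over all maxes $S$, define
\begin{align*}
B=\sum_S{\bf 1}_S{\bf 1}_S^t=\sum_{i=0}^D N_{D-i}A_i=\frac{Q^DK_2-K_0}{Q-1}.
\end{align*}
The vector ${\bf 1}_R$ lies in the image of $B$, and hence in the image of $E_0+E'+E''$. The eigenvalues of $A$ for $E'$ and $E''$ are distinct, so on this last space $B$ agrees with a linear combination of $I,A,J$. Therefore $B{\bf 1}_R$ is a linear combination of ${\bf 1}_R$, $A{\bf 1}_R$, ${\bf 1}_X$.

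For $y\notin R$ the $y$-coordinate of $B{\bf 1}_R$ is $\omega_{D-2}t(y)$. That of $A{\bf 1}_R$ is $0$ or $1$, by Lemma \ref{lem:flats}(iii). So $t(y)$ depends only on whether $y$ has a neighbor in $R$.

Suppose that $y$ has a neighbor $x\in R$. By Lemma \ref{lem:flats}(iii), a member of $\mathcal P_y$ meets $R$ if and only if it contains $x$. So $t(y)=N_{D-1}$ in this case. It now suffices to show that $t$ has mean $N_{D-1}$ on $X\setminus R$. The number of maxes other than $R$ that meet $R$ is $\omega_{D-1}(N_D-1)/\omega_{D-2}$. Each has $\omega_{D-1}-\omega_{D-2}=q^{2D-3}\omega_{D-2}$ vertices outside $R$. Therefore
\begin{align*}
\sum_{y\notin R}t(y)=\omega_{D-1}(N_D-1)q^{2D-3}=N_{D-1}\,q^{2D-1}\omega_{D-1}=N_{D-1}|X\setminus R|.
\end{align*}
\end{proof}

\begin{lemma}\label{lem:D4} Assume that $D\geq 4$. Then three maxes that meet pairwise have a common vertex.
\end{lemma}
\begin{proof} Call the maxes $R,S,S'$; we may assume that they are distinct. Let $L=R\cap S$ and pick $y\in S\cap S'$. We may assume that $y\notin R$. By Lemma \ref{lem:flats}(i), $S$ is an exceptional graph of diameter $D-1\geq 3$. Its flats are the flats of $\Gamma$ that it contains, and $L$ is one of its maxes.

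By Proposition \ref{prop:count} applied to $S$, there are $N_{D-2}$ maxes of $S$ that contain $y$ and meet $L$. Each is the intersection of $S$ with $Q$ other maxes of $\Gamma$. Together with $S$, this gives $1+QN_{D-2}=N_{D-1}$ members of $\mathcal P_y$ that meet $L$. By Proposition \ref{prop:count} applied to $\Gamma$, no further member of $\mathcal P_y$ meets $R$. So $S'$ is among them, and $S'$ meets $L$.
\end{proof}

\begin{lemma}\label{lem:gamma} Let $R$ denote a max, and let $L$ denote a $(D-2)$-flat. If $R$ meets two of the $Q+1$ maxes that contain $L$, then $R$ meets all of them.
\end{lemma}
\begin{proof} We may assume that $R\cap L=\emptyset$. Then $D=3$ by Lemma \ref{lem:D4}, so $L$ is a clique of size $s+1$. Let $r\geq 2$ denote the number of maxes that contain $L$ and meet $R$. No vertex of $L$ has a neighbor in $R$. Otherwise these $r$ maxes would all contain that neighbor by Lemma \ref{lem:flats}(iii), whereas any two of them intersect in $L$. Let $C$ denote the union of the $r$ disjoint 1-flats in which they meet $R$.

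For $y\in L$ let $O_y$ denote the set of vertices in $R$ at distance 2 from $y$. By Proposition \ref{prop:count}, $O_y$ is the disjoint union of $Q+1$ of the 1-flats, namely the sets $R\cap\Delta(y,w)$ with $w\in O_y$. Note that $C\subseteq O_y$. Definition \ref{def:flat} has two consequences.
\begin{enumerate}
\item[(a)] If $w,w'\in O_y$ are adjacent then $w'\in\Delta(y,w)$. So there are no edges between distinct ones among these $Q+1$ flats.
\item[(b)] If $y,z\in L$ are distinct and $w\in O_y\cap O_z$, then $z\in\Delta(y,w)$, so $L\subseteq\Delta(y,w)$. Hence $O_y\cap O_z=C$.
\end{enumerate}
Define $Z=R\setminus\bigcup_{y\in L}O_y$ and $\eta=s(s+1)=(Q-1)/4$. By (b),
\begin{align*}
|Z|=(s+1)(q^3+1)-r(s+1)-(s+1)^2(Q+1-r)=\eta(Q+r-1).
\end{align*}
For $z\in Z$ let $j(z)$ denote the number of neighbors of $z$ in $C$. By (a), each vertex of $C$ has $sQ$ neighbors in $Z$. Two vertices in the same 1-flat of $C$ have no common neighbor in $Z$. Two vertices in different 1-flats of $C$ are at distance 2, and their $c_2=2s^2$ common neighbors lie in $Z$. Therefore
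\begin{align*}
\sum_{z\in Z}j(z)=\eta rQ,\qquad\qquad \sum_{z\in Z}j(z)\bigl(j(z)-1\bigr)=2\eta^2r(r-1).
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{align*}
0\leq|Z|\sum_{z\in Z}j(z)^2-\Bigl(\sum_{z\in Z}j(z)\Bigr)^2=2\eta^3r(r-1)(r-1-Q).
\end{align*}
Since $r\geq 2$ we obtain $r=Q+1$.
\end{proof}

\noindent We recall the classification of finite polar spaces \cite{BuSh,Tits}; see also \cite[Chapter~2]{BVM}. Consider a finite partial linear space with $Q+1\geq 3$ points on each line. Assume that a point off a line is collinear with one or all of its points, and that no point is collinear with all the others. Then the maximal singular subspaces are projective spaces of a common dimension, say $D-1$. If $D\geq 3$ then $Q$ is a prime power, and the space is a classical polar space over $\mathbb F_Q$. It has $N_D(Q^{D-1+\epsilon}+1)$ points with $\epsilon\in\{0,\frac12,1,\frac32,2\}$, and $\epsilon=\frac12$ occurs only for $H(2D-1,Q)$.

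\medskip
\noindent We arrive at the second main result.

\begin{theorem}\label{thm:embed} Let $\Gamma$ denote an exceptional graph with the parameters \eqref{eq:exc}. Then $q$ is a prime power, and $\Gamma$ is isomorphic to the graph induced on a hemisystem of $\Pi(D,q)$.
\end{theorem}
\begin{proof} Take the maxes as points and the $(D-2)$-flats as lines, with incidence given by containment. This is a partial linear space with $Q+1$ points on each line. Two maxes are collinear if and only if they meet.

Let $R$ denote a max and let $y\notin R$. By Lemma \ref{lem:gamma} the members of $\mathcal P_y$ that meet $R$ form a subspace of $\mathcal P_y$. By Proposition \ref{prop:count} this subspace is a hyperplane. So $R$ is not collinear with all other points, and each $\mathcal P_y$ is a maximal singular subspace. Now let $L$ denote a $(D-2)$-flat not contained in $R$. Pick $y\in L\setminus R$. The maxes that contain $L$ form a line of $\mathcal P_y$, so one or all of them lie in the above hyperplane.

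Thus we have a polar space whose maximal singular subspaces have dimension $D-1$. The number of points is $\omega_DN_D/\omega_{D-1}=N_D(q^{2D-1}+1)$. Therefore $q$ is a prime power and the space is $H(2D-1,q^2)$.

For $x,y\in X$ we have $|\mathcal P_x\cap\mathcal P_y|=N_{D-\partial(x,y)}$. So $x\mapsto\mathcal P_x$ is an isomorphism from $\Gamma$ onto the subgraph of $\Pi(D,q)$ induced on a set $H$. Consider a line of $\Pi(D,q)$ through $\mathcal P_x$. It is determined by a hyperplane of $\mathcal P_x$, which consists of the maxes that contain some 1-flat $\Delta$. These maxes have intersection $\Delta$ by Lemma \ref{lem:proj}, so $\mathcal P_y$ is on the line if and only if $y\in\Delta$. Hence each line of $\Pi(D,q)$ meets $H$ in $0$ or $(q+1)/2$ vertices. By Lemma \ref{lem:size} the set $H$ contains half of the vertices, so the average over all lines is $(q+1)/2$. Therefore $0$ does not occur, and $H$ is a hemisystem.
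\end{proof}

\section{Distance-regular graphs of negative type}

\begin{corollary}\label{cor:exc} If there exists an exceptional graph with the parameters \eqref{eq:exc}, then $q$ is a power of a prime $p\geq 2D-1$.
\end{corollary}
\begin{proof} Combine Theorems \ref{thm:nohemi} and \ref{thm:embed}.
\end{proof}

\noindent We collect the known results on the triangle-free case.

\begin{lemma}\label{lem:known} Let $\Gamma$ denote a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$ such that $D\geq 3$, $a_1=0$, $\alpha\neq 0$.
\begin{enumerate}
\item[\rm (i)] If $c_2=1$ then $D=3$, and $\Gamma$ is the Witt graph for $M_{23}$, with $506$ vertices.
\item[\rm (ii)] If $c_2>1$ then $\Gamma$ is a Hermitian forms graph over $\mathbb F_4$, or $\Gamma$ is exceptional with $q=3$.
\end{enumerate}
\end{lemma}
\begin{proof} By \eqref{eq:classical},
\begin{align}\label{eq:ai}
a_i=[i]_b\bigl(a_1+\alpha(1-[i]_b-[i-1]_b)\bigr)\qquad\quad (1\leq i\leq D).
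\end{align}
So $a_2=-\alpha(b+1)^2$. This is nonzero, because $c_2=(b+1)(\alpha+1)\neq 0$.

\noindent (i) By \cite{PW} we have $(b,\alpha,\beta)=(-2,-2,((-2)^{D+1}-1)/3)$, and by \cite{HPW} these parameters force $D=3$. The intersection array is $\{15,14,12;1,1,9\}$, which determines the graph \cite[Section~11.4]{BCN}.

\noindent (ii) By \cite{Hir} the triple $(b,\alpha,\beta)$ is $(-2,-3,-1-(-2)^D)$ or $(-3,-2,-(1+(-3)^D)/2)$. The first determines the Hermitian forms graph over $\mathbb F_4$ \cite{IS}. The second is \eqref{eq:exc} with $q=3$.
\end{proof}

\noindent The last two main results now follow.

\begin{theorem}\label{thm:class} Let $\Gamma$ denote a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$ such that $b<-1$, $D\geq 4$, $c_2>1$. Assume that $b$ has a prime divisor less than $2D-1$; for instance assume that $2D>1-b$. Then $\Gamma$ is the dual polar graph of $H(2D-1,b^2)$ or the Hermitian forms graph of diameter $D$ over $\mathbb F_{b^2}$.
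\end{theorem}
\begin{proof} By Corollary \ref{cor:exc}, $\Gamma$ is not exceptional. If $a_1\neq 0$ then apply the theorem of Weng stated in Section 1. If $a_1=0$ then apply Lemma \ref{lem:known}(ii), noting that $\alpha\neq 0$ because $(b+1)(\alpha+1)=c_2>0$.
\end{proof}

\begin{theorem}\label{thm:tf} Let $\Gamma$ denote a triangle-free distance-regular graph with classical parameters and diameter $D\geq 3$. Then $\Gamma$ is bipartite, or a Hermitian forms graph over $\mathbb F_4$, or the Witt graph for $M_{23}$. In particular, no distance-regular graph has the intersection array $\{91,90,81;1,2,35\}$.
\end{theorem}
\begin{proof} If $\alpha=0$ then $\Gamma$ is bipartite by \eqref{eq:ai}. Otherwise apply Lemma \ref{lem:known}. By Corollary \ref{cor:exc} there is no exceptional graph with $q=3$, since $2D-1\geq 5$. The given array is \eqref{eq:bc} with $q=D=3$.
\end{proof}

\section{Directions for further research}

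We close with three problems that our methods leave open.

\begin{problem}\rm Show that $\Pi(3,q)$ has no hemisystem in characteristic $p\geq 5$. A hemisystem of $\Pi(D,q)$ restricts to one of $\Pi(D-1,q)$, so by Theorem \ref{thm:embed} this would eliminate all exceptional graphs. The proof of Theorem \ref{thm:nohemi} uses the equation $f^2=1$ only through the mean $\mu(f^2)$. The other Fourier coefficients of $f^2$ may give more information.
\end{problem}

\begin{problem}\rm Classify the raising functions $f:\mathcal H\to\{1,-1\}$. For $v\in\mathbb K^D$, every $\pm1$-valued function of $v^\dagger Mv$ is an example.
\end{problem}

\begin{problem}\rm Find an analog of Proposition \ref{prop:cong} for symmetric matrices, and apply it to hemisystems of the symplectic dual polar graphs \cite{BLL}.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax. Zeroes of polynomials over finite fields. {\it Amer. J. Math.} 86 (1964) 255--261.

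\bibitem{BLL} J. Bamberg, J. Lansdown, M. Lee. On $m$-ovoids of regular near polygons. {\it Des. Codes Cryptogr.} 86 (2018) 997--1006.

\bibitem{BS} M. Bardoe, P. Sin. The permutation modules for ${\rm GL}(n+1,\mathbb F_q)$ acting on $\mathbb P^n(\mathbb F_q)$ and $\mathbb F_q^{n+1}$. {\it J. London Math. Soc.} 61 (2000) 58--80.

\bibitem{BM} A. Blokhuis, G. E. Moorhouse. Some $p$-ranks related to orthogonal spaces. {\it J. Algebraic Combin.} 4 (1995) 295--316.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen, A. Neumaier. {\it Distance-Regular Graphs}. Springer, 1989.

\bibitem{BVM} A. E. Brouwer, H. Van Maldeghem. {\it Strongly Regular Graphs}. Cambridge University Press, 2022.

\bibitem{BW} A. E. Brouwer, H. A. Wilbrink. The structure of near polygons with quads. {\it Geom. Dedicata} 14 (1983) 145--176.

\bibitem{BuSh} F. Buekenhout, E. Shult. On the foundations of polar geometry. {\it Geom. Dedicata} 3 (1974) 155--170.

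\bibitem{Cam} P. J. Cameron. Dual polar spaces. {\it Geom. Dedicata} 12 (1982) 75--85.

\bibitem{CSX} D. B. Chandler, P. Sin, Q. Xiang. The invariant factors of the incidence matrices of points and subspaces in ${\rm PG}(n,q)$ and ${\rm AG}(n,q)$. {\it Trans. Amer. Math. Soc.} 358 (2006) 4935--4957.

\bibitem{CP} A. Cossidente, T. Penttila. Hemisystems on the Hermitian surface. {\it J. London Math. Soc.} 72 (2005) 731--741.

\bibitem{DKT} E. R. van Dam, J. H. Koolen, H. Tanaka. Distance-regular graphs. {\it Electron. J. Combin.} (2016) DS22.

\bibitem{Hir} A. Hiraki. Distance-regular graph with $c_2>1$ and $a_1=0<a_2$. {\it Graphs Combin.} 24 (2008) 571--580.

\bibitem{HPW} Y.-P. Huang, Y.-J. Pan, C.-W. Weng. Nonexistence of a class of distance-regular graphs. {\it Electron. J. Combin.} 22 (2015) P2.37.

\bibitem{IS} A. A. Ivanov, S. V. Shpectorov. Characterization of the association schemes of Hermitian forms over ${\rm GF}(2^2)$. {\it Geom. Dedicata} 30 (1989) 23--33.

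\bibitem{PW} Y.-J. Pan, C.-W. Weng. A note on triangle-free distance-regular graphs with $a_2\neq 0$. {\it J. Combin. Theory Ser. B} 99 (2009) 266--270.

\bibitem{Seg} B. Segre. Forme e geometrie hermitiane, con particolare riguardo al caso finito. {\it Ann. Mat. Pura Appl.} 70 (1965) 1--201.

\bibitem{Ter} P. Terwilliger. Tridiagonal pairs, alternating elements, and distance-regular graphs. {\it J. Combin. Theory Ser. A} 196 (2023) 105724.

\bibitem{Tits} J. Tits. {\it Buildings of Spherical Type and Finite BN-Pairs}. Lecture Notes in Math. 386, Springer, 1974.

\bibitem{Van} F. Vanhove. A Higman inequality for regular near polygons. {\it J. Algebraic Combin.} 34 (2011) 357--373.

\bibitem{W97} C.-W. Weng. $D$-bounded distance-regular graphs. {\it European J. Combin.} 18 (1997) 211--229.

\bibitem{W98} C.-W. Weng. Weak-geodetically closed subgraphs in distance-regular graphs. {\it Graphs Combin.} 14 (1998) 275--304.

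\bibitem{W99} C.-W. Weng. Classical distance-regular graphs of negative type. {\it J. Combin. Theory Ser. B} 76 (1999) 93--116.

\end{thebibliography}
\end{document}
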